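\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{{\bf Navier-Stokes-alpha model: attractor dimension below the Landau-Lifshitz count}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We estimate the number of degrees of freedom of the three dimensional Navier-Stokes-alpha (NS$-\alpha$) model, and hence of the large eddy simulation (LES) similarity model obtained by filtering it. For every smooth steady force in a periodic box of side $L$, we prove that the fractal dimension of the global attractor is at most $(L/\alpha)^{12/17}Re^{36/17}$, up to a logarithmic factor. This lowers both exponents in the estimate $(L/\alpha)^{3/2}Re^{9/4}$ of Foias, Holm and Titi. At fixed filter width the dimension is therefore smaller than the Landau-Lifshitz count $Re^{9/4}$ by a power of the Reynolds number. The proof uses the Kelvin circulation theorem to follow perturbations in frames that deform with the flow. Finally, we show in the spectral formulation that some forces produce a dimension at least of order $(L/\alpha)Re^{3/2}$, the value predicted by scaling arguments.
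\end{abstract}

\section{Introduction}

A turbulence model is meant to have fewer active degrees of freedom than the flow it replaces. Eddy viscosity closures achieve this by extra damping. The NS$-\alpha$ model changes the nonlinearity instead. Domaradzki and Holm \cite{DH} identified its filtered form with a generalized LES similarity model. They also argued from its triad interactions that it weakens the coupling among scales smaller than $\alpha$ while keeping their coupling to larger scales. The benefit expected in \cite{DH,FHT1} is that the Landau-Lifshitz count $N_{dof}^{NS}=Re^{9/4}$ should drop to
\[
N_{dof}^\alpha=\frac{L}{\alpha}\,Re^{3/2},
\qquad\hbox{where}\qquad
Re=\frac{L^{4/3}\varepsilon_\alpha^{1/3}}{\nu}\,.
\]
Here $\nu$ is the viscosity and $\varepsilon_\alpha$ is the mean dissipation rate, defined in (\ref{eps}) below.

This count comes from a scaling argument and has numerical support \cite{PHMP}. The rigorous statement, Eq.~(1) of \cite{DH}, is the estimate of Foias, Holm and Titi \cite{FHT2} for the fractal dimension of the global attractor,
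\begin{equation}\label{old}
D_{frac}\le C\,(N_{dof}^\alpha)^{3/2}=C\,(L/\alpha)^{3/2}Re^{9/4}.
\end{equation}
This grows at exactly the Landau-Lifshitz rate, so it shows no saving. Gibbon and Holm \cite{GH} recast it in terms of a velocity-based Reynolds number and again found the power $9/4$. We know of no published estimate with a smaller power of $Re$.

In this paper we prove that there is a saving.

\paragraph{Theorem 1.} {\it There is an absolute constant $C$ such that, for every smooth steady force of zero mean, whenever $0<\alpha\le L$ and $Re\ge1$,
\begin{equation}\label{new}
D_{frac}\le C\,R^{12/17}\log^C(2+R),
\qquad\hbox{where}\qquad R=\frac{L}{\alpha}\,Re^3 .
\end{equation}}

Thus, apart from the logarithm, the power $3/2$ of $N_{dof}^\alpha$ in (\ref{old}) becomes $24/17$, with a further factor $(\alpha/L)^{12/17}$. At fixed $\alpha/L$, the ratio $D_{frac}/N_{dof}^{NS}$ is at most $Re^{-9/68+o(1)}$, uniformly in the force. In the other direction, no general bound can go below $N_{dof}^\alpha$.

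\paragraph{Theorem 2.} {\it There are absolute constants $c,C>0$ such that, if $k\in(2\pi/L)\mathbb N$, $k\alpha\ge1$ and $kL\ge C$, then the force $f=3\nu^2k^3(1+\alpha^2k^2)\sin(kx_2)\,e_1$ gives $D_{frac}\ge c\,N_{dof}^\alpha$.}

\medskip
The proof of (\ref{old}) uses the trace formula and the Lieb-Thirring inequality \cite{Temam} to compare stretching with damping at each instant. This treats every mode above the Kolmogorov length as possibly unstable. We use the history of the strain as well. Perturbations of the NS$-\alpha$ model obey the equation of a passive magnetic vector potential, up to a Hilbert-Schmidt term. A strain that amplifies such a field for long also carries most of its wave vectors into the viscous range.

For linear velocity fields this mechanism is due to Zel'dovich, Ruzmaikin, Molchanov and Sokoloff \cite{ZRMS}; waves on linear NS$-\alpha$ flows were studied in \cite{FH}. Counting the surviving part of phase space is also the idea behind bounds on resonances of Anosov flows \cite{FS,FT}. Our task is to make such a count for an unsteady flow about which only the mean dissipation is known. In doing so we adapt coverings by tubes that follow a mollified flow \cite{Vasseur,Yang}, and the use of time-dependent quadratic forms to measure phase volumes \cite{Ghidaglia}.

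We first reduce Theorem 1 to an estimate on phase volumes. We then introduce the deforming frames, cover the flow with them, and prove that estimate. The last section proves Theorem 2.

\section{Perturbations of the Kelvin-filtered equations}\label{sec-pert}

Let $u=\hat v$ denote the filtered velocity. On $\Omega=(\mathbb R/L\mathbb Z)^3$ the NS$-\alpha$ equations are
\begin{equation}\label{nsa}
\partial_tv+u\cdot\nabla v+(\nabla u)^Tv+\nabla p=\nu\Delta v+f,
\qquad \nabla\cdot u=0,\qquad v=\mathcal Ou=(1-\alpha^2\Delta)u,
\end{equation}
with $(\nabla u)_{ij}=\partial_ju_i$. We write $\|\cdot\|_p$ for the $L^p$ norm and omit $p=2$. Let $H$ be the space of square integrable, divergence-free fields $v$ of zero mean.

By \cite{FHT2}, solutions are global and there is a global attractor $\mathcal A$ on which $v$ is bounded in $H^1$. Its elements are smooth by parabolic regularity. Up to a gradient, the nonlinearity is $-u\times(\nabla\times v)$, and after projection it is a bounded quadratic map from $H$ to $H^{-1}$. The solution therefore depends smoothly on its initial value in $H$ \cite{Henry}. We take $D_{frac}$ to be the dimension of $\mathcal A$ in $H$. This also bounds the dimension in the weaker energy norm used in \cite{FHT2}. Put
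\begin{equation}\label{eps}
\mathcal D=\|\nabla u\|^2+\alpha^2\|\Delta u\|^2,
\qquad
\varepsilon_\alpha=\frac{\nu}{L^3}\lim_{T\to\infty}\sup_{v(0)\in\mathcal A}\frac1T\int_0^T\mathcal D\,dt .
\end{equation}
Taking the supremum after the upper limit gives the same number, since both orders give the largest mean of $\mathcal D$ over invariant probability measures.

\paragraph{Units and parameters.} Until the proof of Theorem 1 is complete we take $\nu=\alpha=1$. Then $1\le L\le R$, and the mean of $\mathcal D$ is at most $R/L^2$. Only these inequalities will be used, so we may increase $R$ and assume that it exceeds any given absolute constant. Set
\begin{equation}\label{par}
Z=R^{9/17},\qquad r=Z^{-1/3},\qquad \kappa=\log Z,\qquad \delta=\kappa^{-6},\qquad \mu=\kappa^2L^{-2}Z^{8/9}.
\end{equation}
Then
\[
Z^{4/3}=R^{12/17},\qquad L^3\mu^{3/2}=\kappa^3Z^{4/3},\qquad \mu Z=\kappa^2R/L^2 .
\]
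The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. Note that $Z^{-C}\le\mu\le Z^C$, and that $e^{-c\kappa^2}$ is smaller than any fixed power of $1/Z$.

\paragraph{Phase volumes.} Let $\omega_N(\tau)$ be the largest factor by which the linearized flow in $H$ multiplies $N$-dimensional volumes between times $0$ and $\tau$.

\paragraph{Proposition.} {\it If a smooth solution satisfies $\int_0^\tau\mathcal D\,dt\le Z$, and $\mu\tau\le\kappa^2$, then for every $N$,
\begin{equation}\label{vol}
\log\omega_N(\tau)\le-\mu\tau N+C\kappa N+\kappa^CZ^{4/3}.
\end{equation}}

\paragraph{Proof of Theorem 1 from the Proposition.} Choose $T\ge\kappa^2/\mu$ so large that $\int_0^T\mathcal D\,dt\le2TR/L^2$ for all solutions in $\mathcal A$. Cut $[0,T]$ into successive maximal intervals satisfying the two hypotheses. Their number is at most
\[
1+\mu T/\kappa^2+2TR/(L^2Z)\le4\mu T/\kappa^2 .
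\]
Volume factors are submultiplicative, so
\[
\log\omega_N(T)\le\mu T\big[-N+4\kappa^{-2}(C\kappa N+\kappa^CZ^{4/3})\big].
\]
This is negative for $N\ge\kappa^CZ^{4/3}$. By the theorem of Chepyzhov and Ilyin \cite{CI}, a compact, strictly invariant set of a $C^1$ map in Hilbert space has fractal dimension at most $N$ if $\sup\omega_N<1$ on it. This gives (\ref{new}). \hfill$\square$

\paragraph{Removing the pressure.} The operator associated with Kelvin's theorem is
\[
\mathcal LA=\partial_tA+u\cdot\nabla A+(\nabla u)^TA-\Delta A .
\]
Let $q=\nabla\times v$, let $\mathbb P$ be the orthogonal projection onto $H$, and put $KA=(\mathcal O^{-1}\mathbb PA)\times q$. A linear perturbation $w$ of $v$ obeys $\mathcal Lw+\nabla\pi=Kw$. Solve $\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=\pi$ with $\phi(0)=0$. Then $\mathcal L\nabla\phi=\nabla\pi$, so the mean-zero field $A=w+\nabla\phi$ satisfies
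\begin{equation}\label{gauge}
\mathcal LA=KA,\qquad A(0)=w(0),\qquad \|w(t)\|\le\|A(t)\| .
\end{equation}
This is the impulse gauge of \cite{Oseledets}. We measure the source $h=KA$ in the norm $\|h\|_*^2=\langle h,(L^{-2}-\Delta)^{-1}h\rangle$. Taking $h_0=L^{-1}(L^{-2}-\Delta)^{-1}h$ and $h_1=-\nabla(L^{-2}-\Delta)^{-1}h$ gives
\begin{equation}\label{h}
h=L^{-1}h_0+\nabla\cdot h_1,\qquad \|h_0\|^2+\|h_1\|^2=\|h\|_*^2 .
\end{equation}

The next lemma is a quantitative form of the attenuation of triads described in \cite{DH}. It fails for the Navier-Stokes equations.

\paragraph{Lemma 1.} {\it The squared Hilbert-Schmidt norm of $K$, from $L^2$ to the norm $\|\cdot\|_*$, is at most $C\mathcal D$.}

\paragraph{Proof.} Write $q=\sum_p q_pe^{ip\cdot x}$, with wave vectors in $(2\pi/L)\mathbb Z^3$. In the Fourier basis the squared norm is at most
\[
2\sum_p|q_p|^2\sum_k\frac{1}{(1+|k|^2)^2\,(L^{-2}+|k+p|^2)} .
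\]
Where $|k+p|\le(1+|p|)/2$ we have $1+|k|\ge(1+|p|)/2$, and the sum of $(L^{-2}+|k+p|^2)^{-1}$ is at most $CL^3(1+|p|)$. Elsewhere we use $\sum_k(1+|k|^2)^{-2}\le CL^3$. The inner sum is thus at most $CL^3/(1+|p|^2)$. Finally, $L^3\sum_p|q_p|^2/(1+|p|^2)=\mathcal D$. \hfill$\square$

\section{Transformation to a deforming frame}\label{sec-frame}

Fix a solution as in the Proposition. For the geometric constructions we set $u=0$ at negative times.

\paragraph{Local affine approximation.} Let $\eta\ge0$ be a smooth radial kernel of unit mass, supported in the unit ball. Fix $C_0$ with $\theta(x)=C_0e^{-|x|}\ge\eta(x)$. Writing $\eta_r=r^{-3}\eta(\cdot/r)$, and likewise $\theta_r$, define
\[
U=\eta_r*u,\qquad S^2=\theta_r*|\nabla u|^2,\qquad M^2=\theta_r*|\nabla\nabla u|^2,\qquad
W=rM+\frac{|\nabla(u-U)|^2}{rM},
\]
with $W=0$ when $u=0$. Then
\[
|\nabla U|\le S,\qquad |\nabla\nabla U|\le M,\qquad |\nabla u|\le S+W .
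\]
Because the kernel $\theta$ is exponential, $S$ and $M$ vary by at most a constant factor on any ball of radius $r$.

The difference $u-U$ is unchanged when an affine field is subtracted from $u$. The Poincar\'e and Sobolev inequalities on $B(X,2r)$ therefore give
\[
\sup_{B(X,r)}|u-U|\le Cr^2M(X),\qquad
\int_{B(X,r)}|\nabla(u-U)|^6\le Cr^3\,(rM(X))^6 .
\]
Hence the remainder $e(x)=u(x)-U(X)-\nabla U(X)(x-X)$ satisfies
\begin{equation}\label{e}
|e|\le Cr^2M(X),\qquad |\nabla e|^2\le CrM(X)\,W\qquad\hbox{on }B(X,r).
\end{equation}
Also $\int_{B(X,r)}W^3\le Cr^3(rM(X))^3$, and integration over $X$ gives $\|W\|_3\le Cr\|M\|_3$. Young's and Sobolev's inequalities now give
\begin{equation}\label{norms}
\|S\|_p^2+\|M\|^2\le C\mathcal D\ \ (2\le p\le6),\qquad
\|S\|_\infty^2+\|M\|_\infty^2\le Cr^{-3}\mathcal D,\qquad
\|W\|_3^2\le Cr\mathcal D .
\end{equation}
The last of these follows by interpolating the two bounds on $M$.

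\paragraph{The frame.} A {\bfi trajectory} $X(s)$ will mean a trajectory of $U$, whose flow preserves volume. Given $X$ and a time interval $I$, take a solution of $\dot F_0=\nabla U(X)F_0$ with determinant one, and put
\[
\Sigma=\int_IF_0^{-1}F_0^{-T}ds,\qquad d=(\det\Sigma)^{1/3},\qquad F=F_0\Sigma^{1/2},\qquad G=F^{-1}F^{-T},\qquad \gamma={\rm tr}\,G .
\]
The number $d$ does not depend on the choice of $F_0$, and it increases with $I$. In the coordinates $y$ given by $x=X(s)+F(s)y$, the diffusion matrix is $G$, and
\begin{equation}\label{G}
\int_IG\,ds=\Id,\qquad \int_I\gamma\,ds=3,\qquad \det F=d^{3/2},\qquad |I|\le d .
\end{equation}
The last inequality follows from $\gamma\ge3(\det G)^{1/3}=3/d$. Thus $d^{3/2}$ is the volume over which viscosity smooths during $I$, and strain can only enlarge it. Define
\[
J_S=\int_IS(X(s),s)^2ds,\qquad J_M=\int_IM(X(s),s)^2ds,\qquad n=1+dJ_S,\qquad \Phi=\max_I|F| .
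\]

\paragraph{Lemma 2.} {\it On $I$ we have $\gamma\le Cn/d$. Moreover $\Phi\le Cn\sqrt d$.}

\paragraph{Proof.} The Frobenius norm of $F^{-1}$ is $\sqrt\gamma$, so $|\frac{d}{ds}\sqrt\gamma\,|\le S\sqrt\gamma$. By (\ref{G}),
\[
\max_I\sqrt\gamma\le\sqrt{3/|I|}+\sqrt{3J_S}.
\]
If $|I|J_S\ge1$, this gives $\gamma\le12J_S$. Otherwise $\int_IS\,ds\le1$, so the matrices $G(s)$ are comparable to one another, and hence to $\Id/|I|$. Then $d\le C|I|$ and $\gamma\le C/d$. Finally, comparison of singular values gives $|F|\le C\gamma\det F$. \hfill$\square$

\paragraph{Cells.} Call a trajectory {\bfi good} if $r^4\int_0^\tau M(X(s),s)^2ds\le\delta/8$. By (\ref{norms}) and Chebyshev's inequality, the other trajectories occupy at each time a set $\mathcal B(s)$ with
\begin{equation}\label{bad}
|\mathcal B(s)|\le Cr^4Z/\delta=Cr/\delta .
\end{equation}
For a good trajectory $X$ and $t\in[0,\tau]$, let $I=[\sigma,t]$ be the longest interval ending at $t$ for which
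\begin{equation}\label{stop}
\mu|I|\le1,\qquad n^2d\le\delta r^2,\qquad n^3r^4J_M\le\delta,\qquad n^3r\le1 .
\end{equation}
The left sides are continuous and nondecreasing in $I$, and the inequalities are strict for short intervals. So $I$ exists, and one of them is an equality.

The {\bfi cell} with tip $(X(t),t)$ is the set of points $(X(s)+F(s)y,s)$ with $s\in I$ and $|y|<2\kappa$. Its {\bfi core} is the part where
\[
|y|<1\qquad\hbox{and}\qquad\int_\sigma^sG>\tfrac1{16}\,\Id .
\]
The core contains the tip. Since $\Phi\le C\delta^{1/2}r$, all points with $|y|\le3\kappa$ lie in $B(X(s),r)$.

There are three kinds of cell.
\begin{itemize}
\item A cell is {\bfi long} if $\mu|I|=1$.
\item A cell that is not long is {\bfi strained} if $n\ge2$. Then $n\le2dJ_S$, and equality in one of the last three conditions of (\ref{stop}) gives
\begin{equation}\label{charge}
d^{3/2}\big(r^{-1}J_S+r^2J_S^{3/2}J_M^{1/2}+r^{1/2}J_S^{3/2}\big)\ge c\,\delta^{1/2}.
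\end{equation}
\item The remaining cells are {\bfi quiet}. For these the last two conditions are strict, because $n<2$, the trajectory is good and $r$ is small. Hence $d\ge\delta r^2/4$.
\end{itemize}
In every case $d\ge\min(1/\mu,\,1/J_S,\,\delta r^2/4)$, and $J_S\le Cr^{-3}Z$. By Lemma 2 and (\ref{G}),
\begin{equation}\label{poly}
Z^{-C}\le|I|\le d\le1,\qquad \gamma\le Z^C .
\end{equation}

\paragraph{Lemma 3.} {\it Suppose that a trajectory $X'$ meets a cell at time $s_0$. Put $y=F^{-1}(X'-X)$, and let $\dot F'=\nabla U(X')F'$ with $F'(s_0)=F(s_0)$. Then throughout $I$,
\[
|y(s)-y(s_0)|\le\tfrac12,\qquad \tfrac12G\le F'^{-1}F'^{-T}\le2G .
\]}

\paragraph{Proof.} By (\ref{G}) and (\ref{stop}),
\[
\beta:=\Phi^2\int_I\sqrt\gamma\,M(X)\,ds\le C\delta r^2J_M^{1/2}\le C\delta^{3/2}n^{-3/2}.
\]
While $|y|\le3\kappa$, Taylor's formula gives $|\dot y|\le C\kappa^2\Phi^2\sqrt\gamma\,M(X)$. The displacement is at most $C\kappa^2\beta\le1/2$, so the first claim follows by continuity.

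The matrix $Y=F^{-1}F'$ obeys $\dot Y=F^{-1}[\nabla U(X')-\nabla U(X)]FY$. Gronwall's inequality gives $|Y^{-1}-\Id|\le C\kappa\beta$. Now
\[
F'^{-T}=(F^{-T}Y^{-T}F^T)\,F^{-T},
\]
and $|F|\,|F^{-1}|\le Cn^{3/2}$ by Lemma 2. The matrix in parentheses is therefore within $C\kappa\delta^{3/2}$ of the identity. This proves the second claim. \hfill$\square$

\section{Covering the flow by cells}\label{sec-cover}

The good trajectories fill a compact subset of $\Omega\times[0,\tau]$. Choose a point of this set with the latest time, select the cell with that tip, and remove its core. The core is open relative to the times not later than the tip, so what remains is compact. Repeat as long as any point remains. We index the selected cells by $j$, so that their end times $t_j$ are nonincreasing.

\paragraph{Lemma 4.} {\it No point belongs to more than $C\kappa^5$ selected cells. The selection ends after at most $Z^C$ steps, and the cores then cover all good trajectories on $[0,\tau]$.}

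\paragraph{Proof.} Fix a point $(x_0,s_0)$. Let $F_0$ be the deformation matrix along its trajectory, with $F_0(s_0)=\Id$, and put $\Sigma(a,b)=\int_a^bF_0^{-1}F_0^{-T}ds$. For each selected cell containing the point, put
\[
\Gamma_j=F_j(s_0)F_j(s_0)^T,\qquad \Sigma_j=\Sigma(\sigma_j,t_j).
\]
Lemma 3 shows that, for $[a,b]\subset I_j$,
\begin{equation}\label{comp}
\tfrac12\Sigma(a,b)\le F_j(s_0)\Big(\int_a^bG_j\Big)F_j(s_0)^T\le2\Sigma(a,b).
\end{equation}
In particular $\frac12\Gamma_j\le\Sigma_j\le2\Gamma_j\le2\,\Id$. By (\ref{poly}) we can fix $\epsilon=Z^{-C}$ such that $\epsilon\,\Id\le\Sigma_j/4$ for all these $j$.

Sort these cells into classes according to the integer parts of
\[
\log_2\det\big(\Sigma(\sigma_j,s_0)+\epsilon\,\Id\big)
\qquad\hbox{and}\qquad
\log_2\det\big(\Sigma(s_0,t_j)+\epsilon\,\Id\big).
\]
There are at most $C\kappa^2$ classes. Each of the two families of matrices is totally ordered. If $0<P\le P'$ and $\det P'\le2\det P$, then $P'\le2P$. So within a class the matrices of each family agree up to a factor two.

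Let $j<l$ be in one class. Adding the two comparisons gives $\Sigma_j\le3\Sigma_l$ and $\Sigma_l\le3\Sigma_j$. Thus $\Gamma_j$ and $\Gamma_l$ agree up to a factor $12$. Also $s_0\le t_l\le t_j$, and
\[
\Sigma(\sigma_j,t_l)\ge\tfrac12\Sigma_j-\tfrac12\epsilon\,\Id\ge\tfrac38\Sigma_j .
\]
By (\ref{comp}), $\int_{\sigma_j}^{t_l}G_j\ge\frac3{32}\,\Id$, so $t_l$ is a core time of cell $j$. But the tip of cell $l$ is not in that core. Lemma 3 therefore forces
\[
|F_j(s_0)^{-1}(X_l(s_0)-X_j(s_0))|\ge\tfrac12 .
\]
Measure distance by $|\Gamma^{-1/2}x|$, where $\Gamma$ is any one of the matrices $\Gamma_j$ of the class. The centers $X_j(s_0)$ are then at least $c$ apart, and within $C\kappa$ of $x_0$. So a class has at most $C\kappa^3$ members.

By (\ref{poly}), each cell has space-time volume at least $Z^{-C}$ and lies in $\Omega\times[-1,\tau]$, which has volume at most $Z^C$. The overlap bound thus limits the number of steps. \hfill$\square$

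\paragraph{Lemma 5.} {\it The sum of the left side of (\ref{charge}) over all selected cells is at most $C\kappa^5Z^{4/3}$. At most $\kappa^CZ^{4/3}$ selected cells are long or strained.}

\paragraph{Proof.} Label trajectories by their initial positions $x$. Let $\bar J_S(x)$ and $\bar J_M(x)$ be the integrals of $S^2$ and $M^2$ along them over $[0,\tau]$. Minkowski's inequality, conservation of volume and (\ref{norms}) give
\[
\|\bar J_S\|_p\le CZ\quad(1\le p\le3),\qquad \|\bar J_M\|_1\le CZ .
\]
Assign to cell $j$ the trajectories with $|y|<1$ at time $t_j$. Their labels fill a volume $\frac{4\pi}3d_j^{3/2}$. By Lemma 3 they stay in the cell during $I_j$, so their integrals of $S^2$ and $M^2$ over $I_j$ are comparable to those along $X_j$. By Lemma 4, the intervals of the cells assigned to any one trajectory overlap at most $C\kappa^5$ times. Hence the sum is at most
\[
C\kappa^5\int_\Omega\big(r^{-1}\bar J_S+r^2\bar J_S^{3/2}\bar J_M^{1/2}+r^{1/2}\bar J_S^{3/2}\big)dx
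\le C\kappa^5\big(r^{-1}Z+r^2Z^2+r^{1/2}Z^{3/2}\big).
\]
Each of the last three terms equals $Z^{4/3}$. With (\ref{charge}) this counts the strained cells.

A long cell has volume at least $d^{3/2}|I|\ge\mu^{-5/2}$ and lies in $\Omega\times[-1/\mu,\tau]$. Since $\mu\tau\le\kappa^2$, there are at most $C\kappa^7L^3\mu^{3/2}\le\kappa^CZ^{4/3}$ of these. \hfill$\square$

\section{Growth of phase volumes}\label{sec-vol}

We now show that the stretching in a core is controlled by a few moments of the perturbation at the start of its cell. Put $b=(J_S/d)^{1/2}$ for a quiet cell, and $b=0$ for the others. Let $A$ satisfy (\ref{gauge}), with its source written as in (\ref{h}).

\paragraph{Lemma 6.} {\it For every cell and every $t'\in[0,\tau]$, with both integrals restricted to $0\le s\le t'$,
\begin{equation}\label{local}
\iint_{\rm core}S|A|^2\le P+C\iint_{\rm cell}\Big[\delta|\nabla A|^2+(\delta\mu+\delta r^{-1/6}W+b)|A|^2+r^{-1}(|h_0|^2+|h_1|^2)\Big].
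\end{equation}
If $\sigma\le0$, then $P=Cr^{-1}\|A(0)\|^2$. If $0<\sigma\le t'$ and the cell is long or strained, then
\begin{equation}\label{P}
P=Cr^{-1}\big(\|\Pi A(\sigma)\|^2+e^{-c\kappa^2}\|A(\sigma)\|^2\big),
\end{equation}
where $\Pi$ is a linear contraction of rank at most $C\kappa^6$ that depends only on the cell. In all other cases $P=0$.}

\paragraph{Proof.} We work in the coordinates $y$, with the measure $dx=d^{3/2}dy$ and with $\nabla_x=F^{-T}\nabla_y$. The circulation element is $A\cdot dx=a\cdot dy$, where $a=F^TA$. The affine part of $u$ drops out of the equation for $a$:
\[
(\partial_s-\Delta_x)a=F^T\big[h-e\cdot\nabla_xA-(\nabla_xe)^TA\big],
\qquad \Delta_x=\nabla_y\cdot G(s)\nabla_y .
\]
Here $\partial_s$ is taken at fixed $y$, and $e$ is the remainder in (\ref{e}). Choose a cutoff $0\le\chi(y)\le1$, equal to one for $|y|\le\kappa$ and supported in $|y|<2\kappa$, with $|\nabla_x\chi|\le C\sqrt\gamma$ and $|\Delta_x\chi|\le C\gamma$. On all of $\mathbb R^3$,
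\begin{align}
(\partial_s-\Delta_x)(\chi a)=F^T\big[&-\chi\,e\cdot\nabla_xA-\chi(\nabla_xe)^TA+L^{-1}\chi h_0-\nabla_x\chi\cdot h_1\nonumber\\
&+\nabla_x\cdot(\chi h_1)-2\nabla_x\chi\cdot\nabla_xA-(\Delta_x\chi)A\big].\label{cut}
\end{align}

The propagator $E(s_1,s)$ of the left side is the Fourier multiplier $\exp(-\xi\cdot\int_{s_1}^sG\,\xi)$. It is convolution with a Gaussian of covariance at most $2\,\Id$. Apply Duhamel's formula from a time $s_1\ge\max(\sigma,0)$, and treat the terms of (\ref{cut}) as follows.
\begin{itemize}
\item For the first four terms, use that $E$ is an $L^2$ contraction, followed by (\ref{e}) and the Cauchy-Schwarz inequality in time. The time integrals that occur are $\int_I r^4M^2=r^4J_M$, $\int_I rM\le r\sqrt{dJ_M}$, $|I|\le1$ and $\int_I\gamma=3$.
\item For the fifth term, use the energy estimate. A source $\nabla_x\cdot\varphi$ produces a solution whose squared norm is at most $\frac12\int\|\varphi\|^2ds$.
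\item The last two terms are supported in $|y|\ge\kappa$. Their effect in $|y|<1$ carries a factor $e^{-c\kappa^2}$ from the Gaussian tail, and their coefficients are bounded by (\ref{poly}).
\end{itemize}
The result is
\begin{align}
\Phi^{-2}\int_{|y|<1}|a(s)|^2\le{}&C\|E(s_1,s)\chi A(s_1)\|^2
+C\int_{s_1}^s\!\int_{|y|<2\kappa}\Big[(r^4J_M+e^{-c\kappa^2})|\nabla_xA|^2\nonumber\\
&+\big(r\sqrt{dJ_M}\,W+e^{-c\kappa^2}\big)|A|^2+|h_0|^2+|h_1|^2\Big].\label{duh}
\end{align}

In the core, $S|A|^2\le CS(X)\gamma|a|^2$. We therefore multiply (\ref{duh}) by $\Phi^2S(X)\gamma$ and integrate over the core times in $[0,t']$. By Lemma 2 the total weight is at most
\[
\Theta=\Phi^2\int_IS\gamma\,ds\le\Phi^2(3J_S\max_I\gamma)^{1/2}\le Cn^{5/2}(dJ_S)^{1/2}\le Cn^3 .
\]
The conditions (\ref{stop}) give
\[
\Theta\le Cr^{-1},\qquad \Theta r^4J_M\le C\delta,\qquad \Theta r\sqrt{dJ_M}\le C\delta n^{1/2}\le C\delta r^{-1/6}.
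\]
Also $\Theta e^{-c\kappa^2}\le\delta\min(1,\mu)$. So the double integral in (\ref{duh}) contributes only terms allowed in (\ref{local}). It remains to choose $s_1$ and bound the first term.

If $\sigma\le0$, take $s_1=0$. The first term contributes at most $Cr^{-1}\|A(0)\|^2$.

If $\sigma>0$ and the cell is quiet, then $\gamma\le C/d$. Hence $[\sigma,\sigma+cd]$ precedes the core for a small $c$. Average over $s_1$ in this interval. Since $\Theta/d\le Cb$, we obtain the term containing $b$.

Otherwise take $s_1=\sigma$. Let $\Pi A(\sigma)$ be the orthogonal projection of $\chi A(\sigma)$, in $L^2(|y|<2\kappa)$, onto vector polynomials of degree less than $m=\lceil20\kappa^2\rceil$. Let $\psi$ be the remainder, extended by zero. Its moments of order less than $m$ vanish. For $|\xi|\le\kappa$, Taylor's formula gives
\[
\Big|\int e^{-i\xi\cdot y}\psi\,dy\Big|\le\frac{(2\kappa^2)^m}{m!}\int|\psi|\,dy\le e^{-m}\int|\psi|\,dy .
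\]
For $|\xi|>\kappa$ and core times $s$, the multiplier of $E(\sigma,s)$ is at most $e^{-\kappa^2/16}$. By Plancherel's theorem, $\|E(\sigma,s)\psi\|\le e^{-c\kappa^2}\|A(\sigma)\|$. This gives (\ref{P}). \hfill$\square$

\paragraph{Proof of the Proposition.} Put $B=e^{\mu s}A$. By (\ref{gauge}), (\ref{h}) and Poincar\'e's inequality,
\begin{equation}\label{energy}
\frac{d}{ds}\|B\|^2+\frac32\|\nabla B\|^2\le2\int_\Omega(\mu+S+W)|B|^2+C\|KB\|_*^2 .
\end{equation}
Since $\mu|I|\le1$, Lemma 6 also holds with $A$ and $h$ multiplied by $e^{\mu s}$, after a change of constants. Integrate (\ref{energy}) in time. Outside $\mathcal B$, bound the integral of $S|B|^2$ by summing (\ref{local}) over the selected cells. Lemma 4 and $C\kappa^5\delta\le1/2$ give
\begin{equation}\label{dom}
\|B(t)\|^2+\|B(0)\|^2\le Q_t\qquad(0\le t\le\tau),
\end{equation}
where
\[
Q_t=Z^C\|B(0)\|^2+2\!\!\sum_{0<\sigma_j\le t}\!\!P_j
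+\int_0^t\Big[\int_\Omega(V_1+V_2)|B|^2+\kappa^6r^{-1}\|KB\|_*^2-\|\nabla B\|^2\Big]ds .
\]
Here the sum runs over the long and strained cells, $P_j$ is (\ref{P}) evaluated on $B$, and
\[
V_1=2S\,1_{\mathcal B}+3r^{-1/6}W,\qquad V_2=3\mu+C\sum_jb_j\,1_{{\rm cell}\ j}.
\]

We first bound these two potentials. H\"older's inequality gives $\|S1_{\mathcal B}\|_3^2\le|\mathcal B|^{1/3}\|S\|_6^2$. So by (\ref{norms}) and (\ref{bad}),
\begin{equation}\label{V1}
\int_0^\tau\|V_1\|_3^2\,ds\le C\big((r/\delta)^{1/3}+r^{2/3}\big)Z\le\kappa^CZ^{8/9}.
\end{equation}
A quiet cell has volume at most $C\kappa^3d^{5/2}$, and it satisfies
\[
b^{5/2}d^{5/2}=(dJ_S)^{5/4}\le dJ_S\le2\delta^{-1/2}d^{3/2}r^{-1}J_S .
\]
Lemmas 4 and 5 therefore give
\begin{equation}\label{V2}
\int_0^\tau\!\!\int_\Omega V_2^{5/2}\le C\mu^{5/2}L^3\tau+\kappa^CZ^{4/3}\le\kappa^CZ^{4/3}.
\end{equation}

Now fix an $N$-dimensional space of smooth initial perturbations, with an $L^2$-orthonormal basis. By (\ref{dom}), $Q_t$ is a positive definite quadratic form on this space. We follow its determinant, starting from $\log\det Q_0=C\kappa N$.

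At a given time $t$, take a $Q_t$-orthonormal basis, and let $B_1,\dots,B_N$ be the corresponding fields at that time. By (\ref{dom}) they are {\bfi suborthonormal}, meaning that $\|\sum\lambda_iB_i\|^2\le\sum\lambda_i^2$ for all real $\lambda_i$. Put $\rho=\sum|B_i|^2$ and $\mathcal E=\sum\|\nabla B_i\|^2$. The Lieb-Thirring inequality for suborthonormal fields of zero mean \cite{GMT} states that $\int\rho^{5/3}\le C\mathcal E$. Its constant is independent of $N$ and, by scaling, of $L$. Since $\int\rho\le N$, interpolation gives $\|\rho\|_{3/2}\le CN^{1/6}\mathcal E^{1/2}$. Hence
\[
\int_\Omega(V_1+V_2)\rho\le\mathcal E+CN^{1/3}\|V_1\|_3^2+C\int_\Omega V_2^{5/2}.
\]
Lemma 1 gives $\sum\|KB_i\|_*^2\le C\mathcal D$. Between the times $\sigma_j$, the derivative of $\log\det Q_t$ is the trace of $\dot Q_t$ in this basis, so
\begin{equation}\label{trace}
\frac{d}{dt}\log\det Q_t\le CN^{1/3}\|V_1\|_3^2+C\int_\Omega V_2^{5/2}+C\kappa^6r^{-1}\mathcal D .
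\end{equation}

At the times $\sigma_j$, add the forms $2P_j$ one at a time. By (\ref{dom}) and continuity, the form just before the addition dominates $\|B(\sigma_j)\|^2$. By (\ref{P}), each addition raises $\log\det Q$ by at most
\[
C\kappa^6\log(1+C/r)+CNr^{-1}e^{-c\kappa^2}.
\]
By Lemma 5, all these increases total at most $\kappa^CZ^{4/3}+N$. Integrating (\ref{trace}) with (\ref{V1}) and (\ref{V2}), and using Young's inequality, we obtain
\[
\log\det Q_\tau\le C\kappa N+\kappa^C\big(N^{1/3}Z^{8/9}+Z^{4/3}\big)\le C\kappa N+\kappa^CZ^{4/3}.
\]
Finally, $e^{2\mu\tau}\|w(\tau)\|^2\le Q_\tau$ by (\ref{gauge}) and (\ref{dom}). The Gram determinant of the evolved basis is thus at most $e^{-2\mu\tau N}\det Q_\tau$. Smooth data are dense in $H$, so (\ref{vol}) follows. \hfill$\square$

\paragraph{Remarks.} The generalized similarity model of \cite{DH} is the equation satisfied by $u=\mathcal O^{-1}v$. Its attractor is a bounded linear image of $\mathcal A$, so it also obeys (\ref{new}).

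The filter entered the Proposition only through Lemma 1 and (\ref{norms}). Both remain true, with other constants, for any even filter whose symbol is bounded above and below by multiples of $g=(1+\alpha^2|k|^2)^{-1}$. So (\ref{new}) holds, with a constant depending on the filter, for compact invariant sets of smooth solutions of all such Kelvin-filtered models. These include the models in which the transport velocity is deconvolved to any fixed order $m$ by the approximate inverse series used in \cite{DH}, since $g\le1-(1-g)^{m+1}\le(m+1)g$.

The energy balance and Poincar\'e's inequality give $Re^3\le Gr^2$, where $Gr=L^{3/2}\|f\|/\nu^2$ is the Grashof number. At fixed $\alpha/L$, the bound $Gr^{3/2}$ implied by (\ref{old}) thus becomes $Gr^{24/17+o(1)}$.

\paragraph{Section \ref{sec-vol} summary.} Over a time interval with dissipation integral $Z$, the stretching of perturbations is controlled by about $Z^{4/3}$ moments, together with terms whose effect on volumes is no larger. Viscosity damps all but about $L^3\mu^{3/2}$ modes over the same interval. Equating these numbers gives the exponent $12/17$.

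\section{A lower bound in spectral space}\label{sec-spec}

We prove Theorem 2 by the continued fraction method of Meshalkin and Sinai \cite{MS}. Kolmogorov flows were used in this way for the two dimensional NS$-\alpha$ model by Ilyin and Titi \cite{IT}, and for the three dimensional damped Euler-Bardina model in \cite{IKZ}.

\paragraph{The steady flow.} Return to physical units. The field $u_*=3\nu k\sin(kx_2)e_1$ is a steady solution, because its nonlinear term is a gradient and $f=-\nu\Delta\mathcal Ou_*$. Let $\mathcal D_*$ be its value of $\mathcal D$. For any solution, the energy balance and the Cauchy-Schwarz inequality give
\[
\frac12\frac{d}{dt}\langle u,v\rangle+\nu\mathcal D=\langle f,u\rangle\le\frac\nu2(\mathcal D_*+\mathcal D).
\]
So the steady flow has the largest mean dissipation. Since $k\alpha\ge1$,
\begin{equation}\label{Nk}
\varepsilon_\alpha=\tfrac92\nu^3k^4(1+\alpha^2k^2),\qquad
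N_{dof}^\alpha=\frac{L^3}{\alpha}\Big(\frac{\varepsilon_\alpha}{\nu^3}\Big)^{1/2}\le3(kL)^3 .
\end{equation}

\paragraph{One unstable chain of triads.} Take units with $\nu=k=1$, and divide $v$ by $1+\alpha^2k^2$. Then $\mathcal O$ becomes $1-\vartheta-\vartheta\Delta$, with $\vartheta=\alpha^2k^2/(1+\alpha^2k^2)$. We allow all $\vartheta\in[1/2,1]$. For each $\xi$, the linearized equation preserves the span of the wave vectors $\xi+me_2$, $m\in\mathbb Z$.

For $\xi_0=(1/2,0,0)$, seek a planar perturbation of $v$ with vorticity $\sum_m q_me^{\lambda t+i(x_1/2+mx_2)}$. Put
\[
\Lambda_m=m^2+\tfrac14,\qquad c_m=1-\frac1{\Lambda_m(1-\vartheta+\vartheta\Lambda_m)},\qquad z_m=c_mq_m .
\]
The vorticity equation is $(\lambda+\Lambda_m)q_m=\frac34(z_{m+1}-z_{m-1})$, or
\begin{equation}\label{rec}
z_{m+1}-z_{m-1}=a_mz_m,\qquad a_m=\frac{4(\lambda+\Lambda_m)}{3c_m}.
\end{equation}
Here $c_0\le-3$, and $1/5\le c_m\le1$ for $m\ne0$. For $\lambda\ge0$ and $m\ge1$, the $a_m$ are positive and grow like $m^2$. The continued fractions $\rho_m=1/(a_m+\rho_{m+1})$ therefore converge and are continuous in $\lambda$.

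Set $z_0=1$, $z_m=-\rho_mz_{m-1}$ and $z_{-m}=(-1)^mz_m$ for $m\ge1$. This rapidly decaying sequence solves (\ref{rec}) provided $\rho_1=-a_0/2$. At $\lambda=0$ we have
\[
-\frac{a_0}2\le\frac1{18},\qquad
\rho_1\ge\frac1{a_1+1/a_2}\ge\frac1{25/3+3/17}>\frac1{18}.
\]
As $\lambda\to\infty$, $\rho_1\to0$ while $-a_0/2\to\infty$. So there is an eigenvalue $\lambda>0$ for every $\vartheta$.

\paragraph{Counting the chains.} For $\xi$ near $\xi_0$, choose orthonormal frames in the planes normal to $\xi+me_2$, depending smoothly on $\xi$, uniformly in $m$. The linearized operator is then the diagonal operator $-|\xi+me_2|^2$ on $\ell^2(\mathbb Z;\mathbb C^2)$, plus a term of first order in $m$. Its resolvent is compact and depends continuously in norm on $(\xi,\vartheta)$, so its isolated eigenvalues persist.

The range of $\vartheta$ is compact. Hence there is a fixed ball about $\xi_0$, of radius less than $1/4$, in which every chain has an eigenvalue with positive real part. For large $kL$, this ball contains at least $c(kL)^3$ points of the lattice $(2\pi/kL)\mathbb Z^3$ of allowed wave vectors, and their chains are disjoint. The local unstable manifold of the steady flow thus has dimension at least $c(kL)^3$. It lies in $\mathcal A$ \cite{Temam}, and Theorem 2 follows from (\ref{Nk}). \hfill$\square$

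\paragraph{Section \ref{sec-spec} summary.} At fixed $\alpha/L$, the best exponent of $Re$ in a dimension bound valid for all smooth steady forces lies between $3/2$ and $36/17$. It is therefore strictly below $9/4$. We do not claim that $36/17$ is optimal, and we leave open whether $D_{frac}\le CN_{dof}^\alpha$ holds for all forces.

\end{document}
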